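\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Minimal-mass blowup: a short proof]{A short proof of the characterization
of radial minimal-mass blowup solutions to the mass-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Killip, Li, Visan, and Zhang proved that in dimensions $d\geq 4$, a spherically
symmetric $H^1_x$ solution of $iu_t+\Delta u=-|u|^{4/d}u$ that has the mass of
the ground state and fails to scatter is either a solitary wave or the
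pseudo-conformal image of one. We give a short proof, valid for all $d\geq 3$.
The main step, localization of the kinetic energy, is reduced to one
one-dimensional kernel estimate and a scaling argument. Almost periodicity,
Littlewood--Paley theory, spherical wave projections, and the frequency
bootstrap are not needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns solutions $u:I\times\R^d\to\C$ of the focusing mass-critical
nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
iu_t+\Delta u=-|u|^{\frac4d}u,\qquad d\geq 3.
\end{equation}
With $p:=\frac{2(d+2)}d$, the mass and the energy are
\[
M(f):=\|f\|_2^2\qquad\text{and}\qquad
E(f):=\tfrac12\|\nabla f\|_2^2-\tfrac1p\|f\|_p^p.
\]
If $u$ solves \eqref{nls} and $\lambda>0$, then
\begin{equation}\label{scaling}
u_\lambda(t,x):=\lambda^{\frac d2}u(\lambda^2t,\lambda x)
\end{equation}
is a solution with the same mass. For a time interval $J$, we write
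$S_J(u):=\|u\|_{L^p_{t,x}(J\times\R^d)}$.

\begin{defn}[Solutions and blowup]\label{D:solution}
A \emph{solution} on an interval $I$ is a function $u\in C(I;L^2_x)$ that has
$S_J(u)<\infty$ for every compact $J\subset I$ and satisfies \eqref{nls} in
Duhamel form. It \emph{blows up forward in time} if $S_{[t_0,\sup I)}(u)=\infty$
for one, and hence every, $t_0\in I$. Backward blowup is defined symmetrically.
\end{defn}

We rely on the standard local theory \cite{caz,cw}. Each $u_0\in L^2_x$ launches
a unique maximal-lifespan solution, and the flow preserves mass and spherical
symmetry. If $u_0\in H^1_x$, then $u\in C(I;H^1_x)$ on the whole lifespan and the
energy is conserved. A maximal-lifespan solution blows up in a given time
direction exactly when it either ceases to exist in finite time or fails to
scatter.

Let $Q$ be the ground state, the unique positive radial $H^1_x$ solution of
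$\Delta Q+Q^{1+4/d}=Q$; see \cite{bl,kwong}. The solitary wave $e^{it}Q$ blows up
in the sense just described. No spherically symmetric solution of smaller mass
does so:

\begin{thm}[Spacetime bounds below $M(Q)$, \cite{kvz,compact}]\label{T:scatter}
For each $m<M(Q)$ there is $C(m)<\infty$ such that every spherically symmetric
maximal-lifespan solution $w$ with $M(w)\leq m$ is global and obeys
$S_\R(w)\leq C(m)$.
\end{thm}

Here the absence of blowup is \cite[Theorem~1.5]{kvz}. The bound is uniform
because the threshold mass for uniform bounds is attained by a blowup solution
\cite[Theorems~1.13 and~7.2]{compact}.

Our subject is the following description of what happens at mass $M(Q)$.

\begin{thm}[Minimal-mass blowup solutions]\label{T:main}
Let $d\geq3$, and let $u:I\times\R^d\to\C$ be a maximal-lifespan solution of
\eqref{nls} with spherically symmetric $H^1_x$ data and $M(u)=M(Q)$. Suppose that
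$u$ blows up in at least one time direction. Then there are $\theta_0\in\R$ and
$\lambda_0>0$ for which one of the following holds: $I=\R$ and
\begin{equation}\label{E:soliton}
u(t,x)=e^{i\theta_0}e^{i\lambda_0^2t}\lambda_0^{\frac d2}Q(\lambda_0x),
\end{equation}
or $I$ is a half-line with endpoint $T\in\R$ and
\begin{equation}\label{E:pc}
u(t,x)=e^{i\theta_0}\lambda_0^{\frac d2}|t-T|^{-\frac d2}
e^{\frac{i|x|^2}{4(t-T)}-\frac{i\lambda_0^2}{t-T}}
Q\bigl(\tfrac{\lambda_0x}{t-T}\bigr).
\end{equation}
\end{thm}

For $d\geq4$ this is the main theorem of Killip, Li, Visan, and Zhang
\cite{klvz}. (The arXiv version omits the factor $\lambda_0^2$ in the two phases;
it is dictated by \eqref{scaling}.) The finite-time alternative is due to Merle
\cite{merle} and needs no symmetry; his argument was shortened in
\cite{banica,hk}. Li and Zhang treated $d=2,3$ in \cite{lz}. In \cite{lz2} they
treated radial $L^2_x$ solutions in $d\geq4$ that blow up in both time
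directions. Dodson \cite{dodson} removed both the symmetry and the $H^1_x$
hypothesis for $2\leq d\leq15$, using modulation theory and long-time Strichartz
estimates.

Thus Theorem~\ref{T:main} is known, and what we offer is a simpler proof. As in
\cite{klvz,lz}, Theorem~\ref{T:scatter} is taken as given. It is the only deep
input and is used once, in Lemma~\ref{L:rad}. Nothing is quoted from the
classification results above; even the finite-time case is proved below.

\subsection{Outline of the proof}
The ground state will be recognized by its energy.

\begin{prop}[Weinstein, \cite{weinstein}]\label{P:GN}
If $f\in H^1_x$ and $M(f)\leq M(Q)$, then $E(f)\geq0$. If $f$ is spherically
symmetric, $M(f)=M(Q)$, and $E(f)=0$, then
$f(x)=e^{i\theta}\mu^{d/2}Q(\mu x)$ for some $\theta\in\R$ and $\mu>0$.
\end{prop}

The blowup hypothesis enters only through the next lemma, which says that a
minimal-mass blowup solution has no mass to spare for radiation.

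\begin{lem}[No radiation]\label{L:rad}
Let $u$ be a spherically symmetric solution on $[0,T)$, $T\leq\infty$, with
$M(u)=M(Q)$ and $S_{[0,T)}(u)=\infty$. Then $e^{-it\Delta}u(t)\rightharpoonup0$
weakly in $L^2_x$ as $t\nearrow T$.
\end{lem}

When $T=\infty$, a truncated virial identity forces $E(u)=0$, provided no kinetic
energy escapes to spatial infinity. This proviso is the whole difficulty.

\begin{thm}[Localization of kinetic energy]\label{T:kinetic}
Let $u$ be a spherically symmetric $H^1_x$ solution on $[0,\infty)$ with
$M(u)=M(Q)$ that blows up forward in time. Then
\[
\kappa(u):=\lim_{R\to\infty}\,\sup_{t\geq0}\|\nabla u(t)\|_{L^2(|x|>R)}=0.
\]
\end{thm}

Three observations make the proof short. First, applying
Proposition~\ref{P:GN} to a truncation of $u$ bounds $u$ in $H^1_x$ away from the
origin, whatever happens near the origin. Second, for a radial function it is
enough to estimate $\partial_1u$ on a half-space $\{x_1>R\}$, where the sign of
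$\xi_1$ distinguishes outgoing from incoming waves. Third,
$\kappa(u_\lambda)=\lambda\kappa(u)$, so it suffices to bound $\kappa(u)$ by a
constant depending only on $d$. The frequencies $|\xi_1|\leq2$ may therefore be
left to mass conservation. In particular, we never need to know where the mass
is or at what scale it lives. The rest of $\partial_1u$ is handled by a single
use of Duhamel's formula in each time direction.

Several ideas are borrowed. The plan of localizing the kinetic energy by
following outgoing waves forward and incoming waves backward, and then using the
virial identity, is that of \cite{klvz}. This way of separating waves goes back
to Enss \cite{enss}; for NLS see also \cite{tao}. The exterior $H^1_x$ bound,
Theorem~\ref{T:kinetic} for $d=2,3$, and the device of trading the nonlinearity
near the origin for linear terms are due to Li and Zhang \cite{lz}. They obtain
the exterior bound from a decomposition around $Q$, and then use spherical
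incoming/outgoing projections frequency by frequency. Our proof of the exterior
bound is instead an IMS localization, with the radial estimate used as by Ogawa
and Tsutsumi \cite{ot}. Half-space estimates of the same type as
Lemma~\ref{L:prop} appear in work of Yang, Zhang, and Liu \cite{yzl} on the planar
cubic--quintic NLS, where they are combined with interaction Morawetz estimates
and an iteration over nested cones. For the inhomogeneous NLS, Liu \cite{liu}
replaces the spherical projections by phase-space cutoffs, retaining almost
periodicity and the frequency bootstrap. Finally, the conclusion of
Lemma~\ref{L:rad} is usually derived from almost periodicity
\cite[Section~6]{compact}; we use only the one-profile step of that theory.

Section~\ref{S:prelim} collects standard tools and proves Lemma~\ref{L:rad}.
Theorem~\ref{T:kinetic} is proved in Section~\ref{S:kinetic} and
Theorem~\ref{T:main} in Section~\ref{S:main}.

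\section{Preliminaries}\label{S:prelim}

\subsection{Some notation}
Constants implicit in $\lesssim$ depend only on $d$ and on any parameters shown
as subscripts. Fix a smooth $\psi:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$
and $1$ on $[2,\infty)$. For $R>0$, set
\[
\chi_R(x):=\psi(|x|/R)\qquad\text{and}\qquad
\phi_R(x):=|x|^2\bigl(1-\chi_R(x)\bigr)^2.
\]
Then $\phi_R=R^2\phi_1(\cdot/R)$ is supported in $\{|x|\leq2R\}$, equals $|x|^2$
for $|x|\leq R$, and obeys $|\nabla\phi_R|^2\lesssim\phi_R$.

\subsection{Radial decay and the virial identity}
For spherically symmetric $f\in H^1_x$, integrating $\partial_r|f|^2$ from $|x|$
to infinity gives the inequality of Strauss \cite{strauss}:
\begin{equation}\label{strauss}
|x|^{d-1}|f(x)|^2\lesssim\|f\|_{L^2(|y|>|x|)}\|\nabla f\|_{L^2(|y|>|x|)}.
\end{equation}

If $u$ is an $H^1_x$ solution and $\phi\in C_c^\infty(\R^d)$ is real, then
$V(t):=\int\phi|u(t)|^2\,dx$ is $C^2$, and
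\begin{align}
V'&=2\Im\int\bar u\,\nabla\phi\cdot\nabla u\,dx,\label{V1}\\
V''&=\int4\Re\sum_{j,k}\partial_j\partial_k\phi\,\partial_j\bar u\,\partial_ku
-(\Delta^2\phi)|u|^2-\tfrac4{d+2}(\Delta\phi)|u|^p\,dx.\label{V2}
\end{align}
When $xu(t)\in L^2_x$, these identities also hold for $\phi=|x|^2$, and
\eqref{V2} becomes $V''=16E(u)$; see \cite{caz,glassey}. We write $V_R$ for the
function associated with $\phi_R$. By \eqref{V2},
\begin{equation}\label{virial}
|V_R''-16E(u)|\lesssim\int_{|x|>R}|\nabla u|^2+R^{-2}|u|^2+|u|^p\,dx.
\end{equation}

\subsection{Stability and the absence of radiation}
Besides the Strichartz inequality $S_\R(e^{it\Delta}f)\lesssim\|f\|_2$, we need
the usual perturbation lemma.

\begin{lem}[Stability, {\cite[Lemma~3.6]{tvz}, \cite[Theorem~3.7]{clay}}]
\label{L:stab}
For each $A>0$ there is $\eps>0$ with the following property. If $u$ and $w$ are
solutions of mass at most $A$ on a compact interval $J\ni t_0$, and
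\[
S_J(w)\leq A,\qquad
S_J\bigl(e^{i(t-t_0)\Delta}[u(t_0)-w(t_0)]\bigr)\leq\eps,
\]
then $S_J(u)\leq A+1$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{L:rad}]
Suppose the claim fails. Then $e^{-it_n\Delta}u(t_n)\rightharpoonup f$ for some
$t_n\nearrow T$ and some spherically symmetric $f\neq0$. Let $w_n$ be the
solution with $w_n(t_n)=u(t_n)-e^{it_n\Delta}f$. Weak convergence gives
\[
M(w_n)=\|e^{-it_n\Delta}u(t_n)-f\|_2^2\longrightarrow M(Q)-M(f)<M(Q).
\]
By Theorem~\ref{T:scatter}, for large $n$ the solutions $w_n$ are global and
$S_\R(w_n)$ is bounded independently of $n$. Moreover,
\[
S_{[t_n,T)}\bigl(e^{i(t-t_n)\Delta}[u(t_n)-w_n(t_n)]\bigr)
=S_{[t_n,T)}(e^{it\Delta}f)\longrightarrow0.
\]
For one large $n$, Lemma~\ref{L:stab} thus bounds $S_{[t_n,T']}(u)$ uniformly in
$T'<T$. This contradicts $S_{[0,T)}(u)=\infty$.
\end{proof}

\section{Localization of kinetic energy}\label{S:kinetic}

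Theorem~\ref{T:kinetic} rests on two lemmas, one variational and one linear.

\begin{lem}[Exterior bound]\label{L:ext}
If $f\in H^1_x$ is spherically symmetric and $M(f)\leq M(Q)$, then for every
$\rho>0$,
\[
\|\nabla f\|_{L^2(|x|>\rho)}^2\lesssim_\rho1+E(f).
\]
\end{lem}

\begin{proof}
Put $\omega:=\frac\pi2\chi_{\rho/2}$, $f_1:=f\cos\omega$, and $f_2:=f\sin\omega$.
Pointwise,
\begin{gather*}
|\nabla f_1|^2+|\nabla f_2|^2=|\nabla f|^2+|\nabla\omega|^2|f|^2,\\
|f|^p-|f_1|^p\leq\tfrac p2|f|^p\sin^2\omega\leq\tfrac p2|f_2|^{\frac4d}|f|^2,
\end{gather*}
where we used $(1-z)^{p/2}\geq1-\frac p2z$ on $[0,1]$ and $\frac4d\leq2$. Since
$E(f_1)\geq0$ by Proposition~\ref{P:GN},
\begin{align*}
\|\nabla f_2\|_2^2
&=2E(f)-2E(f_1)+\int|\nabla\omega|^2|f|^2+\tfrac2p\bigl(|f|^p-|f_1|^p\bigr)\,dx\\
&\leq2E(f)+\bigl(\|\nabla\omega\|_\infty^2+\|f_2\|_\infty^{4/d}\bigr)M(Q).
\end{align*}
As $f_2$ vanishes for $|x|\leq\rho/2$, inequality \eqref{strauss} gives
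$\|f_2\|_\infty^{4/d}\lesssim_\rho\|\nabla f_2\|_2^{2/d}$. The exponent $2/d$ is
less than $2$, so this term can be absorbed on the left. It remains to note that
$f_2=f$ for $|x|\geq\rho$.
\end{proof}

Let $D_\pm$ be the Fourier multipliers with symbols $i\xi_1\psi(\pm\xi_1)$. They
are the parts of $\partial_1$ that see waves moving to the right and to the left,
respectively, with speed at least $2$. The remaining symbol is supported in
$\{|\xi_1|\leq2\}$, so
\begin{equation}\label{low}
\|(\partial_1-D_+-D_-)f\|_2\leq2\|f\|_2.
\end{equation}

\begin{lem}[One-sided propagation]\label{L:prop}
Let $R\geq8$, $s\geq0$, and $L:=\frac{R+s}4$. If $f\in L^2(\R^d)$ belongs to
$H^1(|x|>L)$, then
\[
\|D_\pm e^{\mp is\Delta}f\|_{L^2(x_1>R)}
\lesssim L^{-2}\|f\|_2+\|f\|_{H^1(|x|>L)}.
\]
\end{lem}

\begin{proof}
Complex conjugation exchanges the two signs, so we treat $D_+e^{-is\Delta}$. By
Plancherel, the piece $\chi_Lf$ contributes at most
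$\|\partial_1(\chi_Lf)\|_2\lesssim\|f\|_{H^1(|x|>L)}$.

The other piece, $g:=(1-\chi_L)f$, is supported in $\{x_1\leq2L\}$. The free flow
in the variables $x_2,\dots,x_d$ commutes with $D_+$ and is unitary on
$L^2(x_1>R)$, so we need only estimate $D_+e^{-is\partial_1^2}g$. This is the
distributional limit, as $\eps\searrow0$, of the convolution of $g$ in $x_1$ with
\[
K(y):=\frac1{2\pi}\int_\R e^{i\Phi(\xi)}a(\xi)\,d\xi,\qquad
\Phi(\xi):=y\xi+s\xi^2,\quad a(\xi):=i\xi\psi(\xi)\bigl(1-\psi(\eps\xi)\bigr).
\]
The amplitude $a$ is compactly supported in $[1,\infty)$ and obeys
$|a^{(k)}(\xi)|\lesssim_k\xi^{1-k}$, uniformly in $0<\eps<1$.

Only the values $y>R-2L$, that is, $y+s>2L$, affect the region $x_1>R$. For such
$y$ and $\xi\geq1$, we have $\Phi'(\xi)=y+2s\xi\geq(y+s)+s\xi$. Hence
\[
\Bigl|\partial_\xi^k\frac1{\Phi'}\Bigr|=\frac{k!\,(2s)^k}{(\Phi')^{k+1}}
\lesssim_k\frac{\xi^{-k}}{y+s}.
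\]
Each integration by parts, $a\mapsto i\partial_\xi(a/\Phi')$, therefore gains a
factor $\xi^{-1}(y+s)^{-1}$. Three of them give $|K(y)|\lesssim(y+s)^{-3}$, and so
$\int_{y+s>2L}|K(y)|\,dy\lesssim L^{-2}$ uniformly in $\eps$. By Young's
inequality, $g$ contributes $O(L^{-2}\|f\|_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:kinetic}]
By Lemma~\ref{L:ext} and the conservation laws, $u(t)$ is bounded in
$H^1(|x|>1)$, uniformly for $t\geq0$. Thus \eqref{strauss} yields
\begin{equation}\label{decay}
|u(t,x)|^{\frac4d}\lesssim_u|x|^{-\sigma}\quad\text{for }|x|\geq1,
\qquad\text{where }\sigma:=2-\tfrac2d.
\end{equation}
Note that $1<\sigma<2$; the lower bound is where we need $d\geq3$. The exterior
part $v:=\chi_1u$ solves
\[
iv_t+\Delta v=G:=-\chi_1|u|^{\frac4d}u+2\nabla\chi_1\cdot\nabla u+(\Delta\chi_1)u.
\]
All three terms vanish for $|x|<1$, and the last two vanish for $|x|>2$. From
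\eqref{decay} and $|\nabla(|u|^{4/d}u)|\lesssim|u|^{4/d}|\nabla u|$, we get
\[
\|G(t)\|_2\lesssim_u1\qquad\text{and}\qquad
\|G(t)\|_{H^1(|x|>L)}\lesssim_uL^{-\sigma}\quad\text{for }L\geq2.
\]
Lemma~\ref{L:prop} now shows that for all $R\geq8$ and $s,t'\geq0$,
\begin{equation}\label{source}
\|D_\pm e^{\mp is\Delta}G(t')\|_{L^2(x_1>R)}\lesssim_u(R+s)^{-\sigma}.
\end{equation}
The integral of the right-hand side over $s\geq0$ is $O(R^{1-\sigma})$.

Fix $t\geq0$. We apply $D_-$ to the Duhamel formula
\[
v(t)=e^{it\Delta}v(0)-i\int_0^te^{is\Delta}G(t-s)\,ds.
\]
Using Lemma~\ref{L:prop} for the first term and \eqref{source} for the second,
\begin{equation}\label{in}
\|D_-v(t)\|_{L^2(x_1>R)}\lesssim_u\|u(0)\|_{H^1(|x|>R/4)}+R^{1-\sigma}.
\end{equation}

For $D_+$ we start instead from a later time $t+\tau$:
\[
v(t)=e^{-i\tau\Delta}v(t+\tau)+i\int_0^\tau e^{-is\Delta}G(t+s)\,ds.
\]
The first term tends weakly to zero in $L^2_x$ as $\tau\to\infty$. Indeed, this
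holds with $u$ in place of $v$ by Lemma~\ref{L:rad}. It also holds for
$u-v=(1-\chi_1)u$, which is bounded in $L^1_x\cap L^2_x$, because
$\|e^{-i\tau\Delta}\|_{L^1\to L^\infty}\lesssim\tau^{-d/2}$. Applying $D_+$,
testing against $C_c^\infty(x_1>R)$, and using \eqref{source}, we find
\begin{equation}\label{out}
\|D_+v(t)\|_{L^2(x_1>R)}\lesssim_uR^{1-\sigma}.
\end{equation}

Since $v=u$ for $x_1>R$, the estimates \eqref{low}, \eqref{in}, and \eqref{out}
give
\[
\limsup_{R\to\infty}\,\sup_{t\geq0}\|\partial_1u(t)\|_{L^2(x_1>R)}\leq2\|Q\|_2.
\]
The truncated cone $\{|x|>2R,\ x_1>\frac12|x|\}$ lies in $\{x_1>R\}$ and occupies
a fixed proportion of each sphere of radius greater than $2R$. On this cone,
$|\nabla u|\leq2|\partial_1u|$ by spherical symmetry. Therefore
\[
\kappa(u)\leq C_d,
\]
with a constant that depends on $d$ alone and \emph{not} on $u$. Every rescaling
$u_\lambda$ also satisfies the hypotheses of the theorem. Hence
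$\lambda\kappa(u)=\kappa(u_\lambda)\leq C_d$ for all $\lambda>0$, which forces
$\kappa(u)=0$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

The families \eqref{E:soliton} and \eqref{E:pc} are invariant under time
translations and under $u(t,x)\mapsto\overline{u(-t,x)}$. We may thus assume that
$0\in I$ and that $u$ blows up forward in time. Set $T:=\sup I$ and $E:=E(u)$;
by Proposition~\ref{P:GN}, $E\geq0$.

\medskip
\noindent\textbf{Case I:} $T=\infty$. By Theorem~\ref{T:kinetic}, \eqref{decay},
and conservation of mass, the right-hand side of \eqref{virial} tends to zero as
$R\to\infty$, uniformly in $t\geq0$. If $E>0$, then for some $R$ we have
$V_R''\geq8E$ on all of $[0,\infty)$. This is impossible, as
$0\leq V_R\leq4R^2M(Q)$. So $E=0$, and Proposition~\ref{P:GN} identifies $u(0)$ as
a rescaled ground state, up to a phase. Uniqueness gives \eqref{E:soliton} and
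$I=\R$.

\medskip
\noindent\textbf{Case II:} $T<\infty$. This is Merle's theorem \cite{merle}. We
follow the argument of \cite{banica,hk}, with Lemmas~\ref{L:rad} and~\ref{L:ext}
supplying the concentration of mass.

Since $T$ is finite, Lemma~\ref{L:rad} says that $u(t)\rightharpoonup0$ in $L^2_x$
as $t\nearrow T$. By Lemma~\ref{L:ext} and Rellich's theorem, the convergence is
strong on each annulus $\{\rho<|x|<2R\}$. Hence
$\limsup_{t\nearrow T}V_R(t)\leq\rho^2M(Q)$ for all $\rho>0$, that is,
$V_R(t)\to0$.

For $\phi$ and $V$ as in \eqref{V1} and any $\beta\in\R$,
\begin{equation}\label{phase}
E\bigl(e^{i\beta\phi}u(t)\bigr)
=E+\tfrac\beta2V'(t)+\tfrac{\beta^2}2\int|\nabla\phi|^2|u(t)|^2\,dx.
\end{equation}
By Proposition~\ref{P:GN}, this quadratic polynomial in $\beta$ is nonnegative.
Taking $\phi=\phi_R$, its discriminant gives $|V_R'|^2\lesssim EV_R$. Thus
$\sqrt{V_R}$ is Lipschitz with a constant independent of $R$, and so
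$V_R(t)\lesssim E(T-t)^2$. By Fatou's lemma,
\[
V(t):=\int|x|^2|u(t,x)|^2\,dx\lesssim E(T-t)^2.
\]
As $V''=16E$, it follows that $V(t)=8E(T-t)^2$. Now \eqref{phase} with $t=0$,
$\phi=|x|^2$, and $\beta=\frac1{4T}$ reads
\[
E\bigl(e^{\frac{i|x|^2}{4T}}u(0)\bigr)=E-2E+E=0.
\]
By Proposition~\ref{P:GN},
$u(0,x)=e^{i\theta}e^{-\frac{i|x|^2}{4T}}\mu^{d/2}Q(\mu x)$. These are the values
at $t=0$ of the solution \eqref{E:pc} with $\lambda_0=\mu T$ and a suitable
$\theta_0$. By uniqueness, $u$ is that solution and $I=(-\infty,T)$. \qed

\end{document}
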